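\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\ucd}{\underline{\mathrm{cd}}}
\newcommand{\uucd}{\underline{\underline{\mathrm{cd}}}}
\newcommand{\ms}{\underline{\mathrm{st}}}
\newcommand{\mms}{\underline{\underline{\mathrm{st}}}}
\newcommand{\mv}{\underline{\mathrm{vst}}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\bary}{\mathrm{bar}}

\title[]{Bredon cohomological dimensions for groups acting on CAT($0$)-spaces with parabolic isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

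\begin{document}

\begin{abstract}
Degrijse and Petrosyan bounded the Bredon cohomological dimension, for the family of virtually cyclic subgroups, of a countable group acting with discrete orbits and by semi-simple isometries on a complete separable CAT(0)-space. We show that semi-simplicity is not needed when the space has bounded geometry. In particular, a group acting properly on such a space of dimension $n$ has virtually cyclic dimension at most $n+1$, which is optimal. This applies to discrete subgroups of semisimple groups and to fundamental groups of complete manifolds of bounded non-positive curvature. For semi-simple actions on arbitrary complete CAT(0)-spaces, we remove the countability and separability assumptions and sharpen the bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group and $\F$ a family of subgroups of $G$. A model for the classifying space $E_\F G$ is a $G$-CW-complex with stabilizers in $\F$ in which every member of $\F$ has a contractible fixed point set. The families of finite and of virtually cyclic subgroups are the ones that occur in the Baum--Connes and Farrell--Jones conjectures. The size of $E_\F G$ is governed by the Bredon cohomological dimension $\cd_\F(G)$: no model has smaller dimension, and there is one of dimension $\max\{3,\cd_\F(G)\}$ (see \cite{LM}). For the two families above we write $\ucd(G)$ and $\uucd(G)$.

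L\"uck \cite{L09} proved that $\uucd(G)\le n+1$ if $G$ acts properly and by semi-simple isometries on a proper CAT(0)-space of dimension $n$. Degrijse and Petrosyan \cite{DP} extended this to actions with infinite stabilizers. To state their result we need some notation.

All actions on metric spaces are isometric, and $\dim$ is the covering dimension. An action of $G$ on $X$ is \emph{discrete} if its orbits are discrete, and a subgroup is \emph{elliptic} if it fixes a point. For a group $K$, let $\ext(K)$ be the supremum of $\ucd(E)$ over all extensions $1\to K\to E\to F\to 1$ with $F$ a subgroup of a finite dihedral group. With $K$ running over the elliptic subgroups of $G$, put
\[
\ms(G,X)=\sup_K\ucd(K),\qquad \mms(G,X)=\sup_K\uucd(K),\qquad \mv(G,X)=\sup_K\ext(K).
\]
Note that $\ms(G,X)\le\mv(G,X)$. Theorem B of \cite{DP} says that
\begin{equation}\label{eq:old}
\uucd(G)\le n+\max\{\mms(G,X),\ \mv(G,X)+1\}
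\end{equation}
if $G$ is countable and acts discretely by semi-simple isometries on a complete separable CAT(0)-space $X$ of dimension $n$.

Semi-simplicity is the most restrictive of these assumptions. It already fails for $\mathrm{SL}(m,\Z)$ acting on its symmetric space, and for manifolds with cusps. It is kept in the later work of Prytu{\l}a \cite{Pry} and Huang--Prytu{\l}a \cite{HP} on virtually abelian stabilizers. Discrete linear groups were treated separately, using algebraic groups, by Degrijse, K\"ohl and Petrosyan \cite{DKP}. The aim of this article is to allow parabolic isometries.

We begin with a refinement of Theorem A of \cite{DP}. It needs no separability, and it weighs each stabilizer against the dimension of its own fixed point set.

\begin{thma}
Let $G$ act discretely on a CAT(0)-space $X$, and let $\F$ be a family of elliptic subgroups. Then
\[
\cd_\F(G)\le\sup_{x\in X}\big\{\cd_{\F\cap G_x}(G_x)+\dim X^{G_x}\big\}.
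\]
\end{thma}

This leads to a sharper form of \eqref{eq:old}, valid for all groups and all complete CAT(0)-spaces.

\begin{thmb}
Let $G$ act discretely by semi-simple isometries on a complete CAT(0)-space $X$. Then
\[
\uucd(G)\le\sup_{K\ \mathrm{elliptic}}\Big\{\dim X^K+\max\{\uucd(K),\ \ucd(K)+1,\ \ext(K)\}\Big\}.
\]
\end{thmb}

We say that a metric space has \emph{bounded geometry} if it is complete and, for all $0<s<R$, there is a uniform bound on the number of balls of radius $s$ needed to cover a ball of radius $R$. Examples are proper spaces with a cocompact isometry group, and complete Riemannian manifolds whose curvature is bounded below. The following is our main result.

\begin{thmc}
Let $G$ be a countable group acting discretely on a CAT(0)-space $X$ of bounded geometry and of dimension $n$. Then
\[
\uucd(G)\le n+\max\{\mms(G,X),\ \ms(G,X)+1,\ \mv(G,X)\}.
\]
In particular, \eqref{eq:old} holds with no assumption on the type of the isometries.
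\end{thmc}

The bound is attained for every $n\ge 2$ and every value of $\ms(G,X)$; see Section 7. There we also deduce the following.

\begin{cor}\label{cor:proper}
If $G$ acts properly on a CAT(0)-space of bounded geometry and of dimension $n$, then $\uucd(G)\le n+1$.
\end{cor}

\begin{cor}\label{cor:examples}
\begin{itemize}
\item[(i)] If $M$ is a complete Riemannian $n$-manifold with sectional curvature in $[-1,0]$, then $\uucd(\pi_1M)\le n+1$.
\item[(ii)] If $\Gamma$ is a discrete subgroup of $\mathrm{GL}(m,\R)$, then $\uucd(\Gamma)\le m(m+1)/2+1$.
\item[(iii)] Let $\Gamma$ be a discrete subgroup of a finite product of semisimple algebraic groups over local fields, and let $X$ be the associated product of symmetric spaces and Bruhat--Tits buildings. Then $\uucd(\Gamma)\le\dim X+1$.
\end{itemize}
\end{cor}

In case (ii), finiteness was proved in \cite{DKP}, with a bound in terms of the dimension of the Zariski closure of $\Gamma$. We do not know whether bounded geometry can be dropped from Theorem C, even for proper actions and even if one only asks that $\uucd(G)$ be finite.

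The proofs in \cite{L09} and \cite{DP} let the commensurator of a hyperbolic element act on the space of its axes. A parabolic element $h$ has no axis. We move the base point so that $h$ becomes semi-simple in an ultralimit of $X$. In the limit the action may collapse, and a nilpotent Lie group of some dimension $r$ appears. Dividing by this group lowers the dimension of the space by $r$ and raises the Hirsch length of the stabilizers by at most $r$, so nothing is lost. The limit is studied in Section 5, and Theorem C is proved in Section 6.

\section{Discrete isometric group actions}

We use the following facts about metric spaces (see \cite[Chapters 3 and 4]{Eng}). Dimension does not increase on passing to a subspace. A countable or locally finite union of closed sets of dimension at most $m$ has dimension at most $m$; by paracompactness, so has a space that is locally of dimension at most $m$. Every open cover of a space of dimension at most $m$ has a locally finite open refinement of multiplicity at most $m+1$. We also need Morita's formula $\dim(Y\times\R)=\dim Y+1$ (see \cite{Mor}).

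Let $G$ act discretely on a metric space $X$. The number
\[
s(x)=\inf\{d(x,gx)\mid gx\ne x\}\in(0,\infty]
\]
is constant on orbits. Hence orbits are uniformly separated and closed, and $G\backslash X$ is a metric space. Let $\pi:X\to G\backslash X$ be the projection.

\begin{lemma}\label{lem:quotient}
We have $\dim(G\backslash X)\le\sup_x\dim X^{G_x}$.
\end{lemma}

\begin{proof}
The invariant sets $X(k)=\{x\mid s(x)\ge1/k\}$ cover $X$. They are closed, since $gx\ne x$ is an open condition on $x$. If $x,y\in X(k)$ and $d(x,y)<1/2k$, then $G_x=G_y$, because an element fixing one of the two points moves the other by less than $1/k$. So for $x\in X(k)$, the set $X(k)\cap B(x,1/8k)$ lies in $X^{G_x}$, and $\pi$ maps it isometrically onto a neighbourhood of $\pi(x)$ in $\pi(X(k))$. Now apply the sum theorems.
\end{proof}

The next proposition uses the nerve construction of \cite[Lemma 3.9]{L09} and \cite[Section 2]{DP}.

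\begin{proposition}\label{prop:nerve}
Suppose that $\dim X^{G_x}\le m$ for all $x\in X$. Then there is a $G$-map from $X$ to a $G$-CW-complex $Y$ of dimension at most $m$, such that every stabilizer of $Y$ contains a point stabilizer of $X$ and is contained in one.
\end{proposition}

\begin{proof}
Put $\varepsilon(x)=\min\{1,s(x)\}/4$. By Lemma \ref{lem:quotient}, the cover of $G\backslash X$ by the sets $\pi(B(x,\varepsilon(x)))$ has a locally finite open refinement $\{U\}$ of multiplicity at most $m+1$. Take a subordinate partition of unity $\{e_U\}$, and points $x_U$ with $U\subseteq\pi(B(x_U,\varepsilon(x_U)))$. Then $\pi^{-1}(U)$ is the disjoint union of the open sets
\[
V_{U,g}=\pi^{-1}(U)\cap gB(x_U,\varepsilon(x_U)),\qquad g\in G/G_{x_U},
\]
and these are at least $2\varepsilon(x_U)$ apart. Restricting each $e_U\circ\pi$ to the sets $V_{U,g}$ gives an invariant locally finite partition of unity on $X$, and hence a $G$-map to the nerve $Y$ of $\{V_{U,g}\}$.

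The vertices of a simplex $\sigma$ belong to distinct sets $U$. So $\dim Y\le m$, and $G_\sigma$ fixes $\sigma$ pointwise and lies in a conjugate of some $G_{x_U}$. If $x$ lies in all the sets that make up $\sigma$, then $G_x\subseteq G_\sigma$.
\end{proof}

\section{Bredon cohomology}

The dimensions $\cd_\F(G)$ and $\hd_\F(G)$ are the projective and the flat dimension of the constant module $\underline\Z$ over the orbit category of $\F$; see \cite{Flu} for background. For a subgroup $K$ we abbreviate $\cd_{\F\cap K}(K)$ to $\cd_\F(K)$, and likewise for $\hd$. Neither dimension increases on passing to a subgroup.

Let $Y$ be a $G$-CW-complex and $\mathcal M$ a module over the orbit category of $\F$. The skeleta of $Y$ give a spectral sequence (see \cite[Section 3]{DPT})
\begin{equation}\label{eq:ss}
E_2^{p,q}=\mathrm H^p_G(Y;\mathcal H^q)\ \Rightarrow\ \mathrm H^{p+q}_G(Y\times E_\F G;\mathcal M),\qquad \mathcal H^q(G/K)=\mathrm H^q_{\F\cap K}(K;\mathcal M),
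\end{equation}
and there is a similar one in homology. The facts in the next lemma are standard; see \cite{DPT}, \cite{Nuc} and \cite[Chapter 3]{Flu}.

\begin{lemma}\label{lem:bredon}
\begin{itemize}
\item[(i)] If there is a $G$-map from $E_\F G$ to a $G$-CW-complex $Y$, then $\cd_\F(G)\le\dim Y+\sup_\sigma\cd_\F(G_\sigma)$, where $\sigma$ runs over the cells of $Y$. The same holds for $\hd$.
\item[(ii)] Let $G$ be a directed union of subgroups $G_\lambda$, and let the members of $\F$ be finitely generated. Then $\hd_\F(G)\le\sup_\lambda\hd_\F(G_\lambda)$. If the union is countable, then $\cd_\F(G)\le\sup_\lambda\cd_\F(G_\lambda)+1$.
\item[(iii)] We have $\hd_\F(G)\le\cd_\F(G)$. If $G$ and $\F$ are countable, then $\cd_\F(G)\le\hd_\F(G)+1$.
\end{itemize}
\end{lemma}

Indeed, in (i) the space $E_\F G$ is a retract of $Y\times E_\F G$. Part (ii) holds because homology commutes with directed colimits, and because a countable ascending union acts on a tree with stabilizers conjugate to the $G_\lambda$. Part (iii) holds because a countably presented flat module has projective dimension at most one.

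For an infinite cyclic subgroup $H$ of $G$, let $\mathrm N_G[H]$ be its commensurator. Let $\F[H]$ be the family of those subgroups of $\mathrm N_G[H]$ that are finite or commensurable with $H$.

\begin{lemma}\label{lem:LW}
\begin{itemize}
\item[(i)] $\uucd(G)\le\max\big\{\ucd(G)+1,\ \sup_H\cd_{\F[H]}(\mathrm N_G[H])\big\}$.
\item[(ii)] If $G=\mathrm N_G[H]$, then $\cd_{\F[H]}(G)\le\max\{\ucd(G),\uucd(G)\}$.
\item[(iii)] If $H$ is normal in $G$, then $\cd_{\F[H]}(G)\le\ucd(G/H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is read off from the Mayer--Vietoris sequence of the L\"uck--Weiermann push-out \cite[Theorem 2.3]{LW}. Parts (ii) and (iii) are Lemmas 6.3 and 4.2 of \cite{DP2}.
\end{proof}

\section{Proofs of Theorems A and B}

We refer to \cite{BH} for CAT(0)-geometry. Non-empty fixed point sets in a CAT(0)-space are convex, hence contractible. In a complete CAT(0)-space, every group with a bounded orbit is elliptic.

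\begin{proof}[Proof of Theorem A]
Let $D$ be the right hand side, which we may assume to be finite. For an elliptic subgroup $K$ put $n(K)=\sup\{\dim X^{G_x}\mid x\in X^K\}$. This number can only decrease when $K$ grows. Moreover, $n(G_x)=\dim X^{G_x}$ and $\cd_\F(K)+n(K)\le D$.

Let $E$ be a classifying space for the family of all elliptic subgroups. Let $E_j\subseteq E$ be the subcomplex of cells whose stabilizer $K$ has $n(K)\le j$. If $n(K)\le j$, then $E_j^K=E^K$ is contractible. So any $G$-CW-complex whose stabilizers are elliptic with $n(K)\le j$ has a $G$-map to $E_j$, unique up to $G$-homotopy.

There is a $G$-map $E\to X$, and it sends $E_j$ into $X_j=\{x\mid\dim X^{G_x}\le j\}$. Proposition \ref{prop:nerve} gives a $G$-map $X_j\to Y$ with $\dim Y\le j$. Every stabilizer $K$ of $Y$ is elliptic and contains $G_x$ for some $x\in X_j$, so $n(K)\le j$. Hence $Y$ maps back to $E_j$, and the composite $E_j\to Y\to E_j$ is $G$-homotopic to the identity. Thus the Bredon cohomology of $E_j$ vanishes above degree $j$ for all coefficients.

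Now use \eqref{eq:ss} for the complex $E$, noting that $E\times E_\F G$ is a model for $E_\F G$. We have $\mathcal H^q(G/K)=0$ unless $n(K)\le D-q$. So $E$ and $E_{D-q}$ have the same cochain complex with coefficients in $\mathcal H^q$. Therefore $E_2^{p,q}=0$ whenever $p+q>D$.
\end{proof}

The next two propositions follow the corresponding steps in \cite[Section 4]{DP}. In both, $G$ acts discretely on a complete CAT(0)-space $X$, the subgroup $H=\langle h\rangle$ is infinite cyclic, and suprema are taken over the elliptic subgroups $K$ of $G$.

\begin{proposition}\label{prop:elliptic}
If $h$ is elliptic, then
\[
\cd_{\F[H]}(\mathrm N_G[H])\le\sup_K\big\{\dim X^K+\max\{\ucd(K),\uucd(K)\}\big\}.
\]
\end{proposition}

\begin{proof}
The members of $\F[H]$ have bounded orbits, so Theorem A applies to $\mathrm N_G[H]$. Let $K$ be a point stabilizer in this group. If $K\cap H$ is trivial, then $\cd_{\F[H]}(K)=\ucd(K)$. Otherwise, apply Lemma \ref{lem:LW}(ii) to $K$ and $K\cap H$.
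\end{proof}

\begin{proposition}\label{prop:hyperbolic}
If $h$ is hyperbolic, then $\cd_{\F[H]}(\mathrm N_G[H])\le\sup_K\{\dim X^K+\ext(K)\}$.
\end{proposition}

\begin{proof}
If $gh^lg^{-1}=h^m$, then comparing translation lengths gives $l=\pm m$. So $\mathrm N_G[H]$ is the ascending union of the normalizers $N_j$ of the groups $H_j=\langle h^{j!}\rangle$. The group $N_j$ preserves the splitting $\mathrm{Min}(h^{j!})=Z\times\R$, where $Z$ is a complete CAT(0)-space on which $H_j$ acts trivially \cite[II.6.8]{BH}.

The action of $N_j/H_j$ on $Z$ is discrete. Indeed, suppose that $g_iz\to z$ with $g_iz\ne z$. After multiplying the $g_i$ by elements of $H_j$ and passing to a subsequence, the points $g_i(z,0)$ converge. Since orbits in $X$ are uniformly separated, this sequence is eventually constant, a contradiction.

Let $\Sigma$ be the stabilizer in $N_j$ of a point $z\in Z$, and let $K$ be the kernel of its action on the line $\{z\}\times\R$. Then $K$ is elliptic and $\Sigma/K$ is infinite cyclic or infinite dihedral. Hence $\ucd(\Sigma/H_j)\le\ext(K)$. Since $Z^\Sigma\times\R\subseteq X^K$, we also have $\dim Z^\Sigma\le\dim X^K-1$. Theorem A now gives
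\[
\ucd(N_j/H_j)\le\sup_K\{\dim X^K+\ext(K)\}-1,
\]
and we conclude by Lemmas \ref{lem:LW}(iii) and \ref{lem:bredon}(ii).
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem A, $\ucd(G)\le\sup_K\{\dim X^K+\ucd(K)\}$. Insert this and the two propositions in Lemma \ref{lem:LW}(i).
\end{proof}

\section{Limits of discrete actions}

In this section, $Q$ is a group acting discretely on a metric space $M$ of bounded geometry. Then $M$ is proper and every ball meets every orbit in a finite set. In particular, all point stabilizers are commensurable. We fix points $x_i\in M$ such that $\sup_id(gx_i,x_i)<\infty$ for each $g\in Q$. We also fix a non-principal ultrafilter $\omega$, to which the words ``almost all'' refer.

By bounded geometry, the ultralimit $M_\omega=\lim_\omega(M,x_i)$ is proper. Call a sequence $(g_i)$ in $Q$ \emph{bounded} if $d(g_ix_i,x_i)$ is bounded. Such a sequence defines an isometry $\lim g_i$ of $M_\omega$. Let $L$ be the closure in $\mathrm{Isom}(M_\omega)$ of the group of all these limits. It is a second countable locally compact group acting properly on $M_\omega$. Constant sequences give a homomorphism $\rho:Q\to L$.

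We recall some consequences of the Gleason--Yamabe theorem (see \cite{MZ}). The identity component $L^\circ$ has a largest compact normal subgroup $J$, and $P=L^\circ/J$ is a Lie group without non-trivial compact normal subgroups. Put $r=\dim P$. There are open subgroups $O$ of $L$ with $O/L^\circ$ compact. Each of them has a compact normal subgroup $U\supseteq J$ such that $UL^\circ$ is open and $UL^\circ/U\cong P$.

We need the following theorem of Tessera and Tointon \cite[Corollary 2.4]{TT}, which rests on the structure theory of approximate groups in \cite{BGT} and \cite{Car}. Here $\beta(m)$ is the number of vertices in a ball of radius $m$.

\begin{theorem}[Tessera--Tointon]\label{th:TT}
For every $d$ there are integers $m_0$ and $c$ with the following property. Let $\Delta$ act vertex-transitively on a connected locally finite graph with $\beta(m)\le m^d\beta(1)$ for some $m\ge m_0$. Then $\Delta$ has a normal subgroup $T$ such that the $T$-orbits of vertices have diameter at most $m$, the vertex stabilizers have finite image in $\Delta/T$, and $\Delta/T$ has a nilpotent normal subgroup of class and index at most $c$.
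\end{theorem}

Statements close to the next proposition are known for discrete groups of isometries. The nilpotency of the limit goes back to \cite{FY} and \cite{BGT}, and ranks are compared with the dimension of the limit in \cite{BGT} and \cite{Zam}. A Margulis lemma allowing infinite stabilizers is proved in \cite{Cav}. We need infinite stabilizers and the sharp rank bound together, so we give a full proof.

\begin{proposition}\label{prop:limit}
\begin{itemize}
\item[(i)] The group $P$ is nilpotent and simply connected. Hence it is homeomorphic to $\R^r$ and has no non-trivial compact subgroups.
\item[(ii)] Let $O$ be an open subgroup of $L$ with $O/L^\circ$ compact, and let $\Lambda$ be a finitely generated subgroup of $\rho^{-1}(O)$. Then $\Lambda$ has a normal subgroup $T$ with finite orbits on $M$ such that $\Lambda/T$ is virtually nilpotent of Hirsch length at most $r$.
\end{itemize}
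\end{proposition}

\begin{proof}
Choose $U\lhd O$ as above. The group $O_0=UL^\circ$ is normal and of finite index in $O$. Give $P$ a left-invariant Riemannian metric, and let $\Omega(t)\subseteq O_0$ be the preimage of the closed $t$-ball around the identity. These sets are compact symmetric neighbourhoods of the identity in $L$, and $\Omega(t)\Omega(t')\subseteq\Omega(t+t')$.

Take $m_0$ and $c$ from Theorem \ref{th:TT} with $d=r+1$. Put $b=2^{c+1}(2c+1)$ and $R=2b(r+1)$. There is a constant $\kappa$ such that, for all $m\ge1$, a subset of the $R$-ball of $P$ whose points are more than $1/2m$ apart has at most $\kappa m^r$ elements. Fix an integer $m>\max\{m_0,\kappa\}$.

\smallskip
\emph{Step 1: approximating a neighbourhood of the identity.} Choose finitely many points $p_s=\lim p_{s,i}$ of $M_\omega$ and $\delta>0$ such that
\[
\mathcal V=\{g\in L\mid d(gp_s,p_s)\le\delta\text{ for all }s\}\subseteq\Omega(1/8m).
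\]
Let $\mathcal V'$ be the open set defined by the corresponding strict inequalities. Let $V_i$ consist of the elements of $Q$ that move each $p_{s,i}$ by at most $\delta$, and let $F_i$ be the subgroup fixing each $p_{s,i}$. Cover $\Omega(1/2m)$ by finitely many translates $u\mathcal V'$, where each $u=\lim u_i$ lies in $\Omega(5/8m)$. Let $D_i$ consist of the identity and the elements $u_i^{\pm1}$, and put
\[
S_i=V_iD_iV_i,\qquad \Delta_i=\langle S_i\rangle.
\]
The set $S_i$ is symmetric, contains $F_i$, satisfies $F_iS_iF_i=S_i$, and is a finite union of cosets $gF_i$. By construction:
\begin{itemize}
\item[(a)] every sequence $g_i\in S_i$ is bounded and has its limit in $\Omega(1/m)$;
\item[(b)] if $\lim g_i\in\Omega(1/2m)$, then $g_i\in S_i$ for almost all $i$.
\end{itemize}
The set $\Omega(1/2m)$ generates $O_0$. By (b), every element of $O_0$ can therefore be approximated by limits of bounded sequences $a_i\in\Delta_i$. Applying (b) to $a_i^{-1}g_i$, we get:
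\begin{itemize}
\item[(c)] if $\lim g_i\in O_0$, then $g_i\in\Delta_i$ for almost all $i$.
\end{itemize}

\smallskip
\emph{Step 2: counting.} Call a subset of $Q$ \emph{$S_i$-separated} if $g^{-1}g'\notin S_i$ for any two distinct elements $g,g'$ of it. For almost all $i$,
\begin{equation}\label{eq:count}
\text{every $S_i$-separated subset of $S_i^{Rm}$ has at most $\kappa m^r$ elements.}
\end{equation}
Otherwise we could pass to the limit with $\lfloor\kappa m^r\rfloor+1$ such elements. By (a) and (b), their images would lie in the $R$-ball of $P$ and be more than $1/2m$ apart. From now on we only consider indices $i$ that satisfy \eqref{eq:count}.

Consider the graph with vertex set $\Delta_i/F_i$, in which distinct cosets $gF_i$ and $g'F_i$ are adjacent if $g^{-1}g'\in S_i$. It is connected and locally finite, and $\beta(j)=|S_i^j/F_i|$. The translates $gS_i$, with $g$ in a maximal $S_i$-separated subset of $S_i^m$, cover $S_i^m$. Hence $\beta(m)\le\kappa m^r\beta(1)\le m^{r+1}\beta(1)$.

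Theorem \ref{th:TT} provides normal subgroups $T_i\subseteq\Gamma_i$ of $\Delta_i$ with the following properties. The group $T_i$ lies in $S_i^m$ and is commensurable with $F_i$. The index of $\Gamma_i$ is at most $c$, and $\Gamma_i/T_i$ is nilpotent of class at most $c$. Note that $S_i$ has finite image in $\Delta_i/T_i$, that $\Delta_i=S_i^c\Gamma_i$, and that $\Gamma_i$ is generated by $S_i^{2c+1}\cap\Gamma_i$.

\smallskip
\emph{Step 3: the Hirsch length of $\Gamma_i/T_i$ is at most $r$.} Let $\Gamma^{(j)}\subseteq\Gamma_i$ be the preimage of the $j$-th term of the lower central series of $\Gamma_i/T_i$, and put $A_j=(\Gamma^{(j)}/\Gamma^{(j+1)})\otimes\R$. The Hirsch length is $\sum_j\dim A_j$. For $j\le c$, the $j$-fold commutators of the generators above lie in $S_i^b$. So the image of $S_i^b\cap\Gamma^{(j)}$ in $A_j$ is a finite spanning set. Choose a basis of $A_j$ in this set whose determinant has maximal absolute value. By Cramer's rule, all elements of the set have coordinates in $[-1,1]$.

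Suppose that $\sum_j\dim A_j>r$. Lift $r+1$ of the basis vectors to elements $t_0,\dots,t_r$ of the corresponding sets $S_i^b\cap\Gamma^{(j)}$, listed in order of non-decreasing $j$. Put
\[
w(\nu)=t_0^{2\nu_0}\cdots t_r^{2\nu_r}\in S_i^{Rm},\qquad\nu\in\{0,\dots,m-1\}^{r+1}.
\]
Let $\nu\ne\nu'$, and suppose that they first differ at a basis vector of $A_j$. Then $w(\nu)^{-1}w(\nu')$ lies in $\Gamma^{(j)}$, and its image in $A_j$ has a coordinate of absolute value at least $2$. So it does not lie in $S_i$. Now \eqref{eq:count} gives $m^{r+1}\le\kappa m^r$, contradicting the choice of $m$.

\smallskip
\emph{Step 4: proof of (i).} Let $\Gamma_\omega$ and $T_\omega$ be the closures of the groups of limits of bounded sequences taken from $\Gamma_i$ and from $T_i$. By (c) and the equality $\Delta_i=S_i^c\Gamma_i$, at most $c$ cosets of $\Gamma_\omega$ cover $O_0$. So $\Gamma_\omega$ is open and contains $L^\circ$. The group $T_\omega$ lies in $\Omega(1)$, hence is compact. It is normal in $\Gamma_\omega$ and contains all $(c+1)$-fold commutators of $\Gamma_\omega$. Thus $T_\omega\cap L^\circ\subseteq J$ and $P$ is nilpotent. The maximal compact subgroup of a connected nilpotent Lie group is central, so it is trivial in $P$, and $P$ is simply connected.

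\smallskip
\emph{Step 5: proof of (ii).} The group $\Lambda_0=\Lambda\cap\rho^{-1}(O_0)$ is normal and of finite index in $\Lambda$, hence finitely generated. By (c), it lies in $\Delta_i$ for almost all $i$. Fix such an $i$. The subgroup $T_0=\Lambda_0\cap T_i$ is normal in $\Lambda_0$ and commensurable with the point stabilizers in $\Lambda$. So it has finite orbits, and the intersection $T$ of its finitely many $\Lambda$-conjugates has finite index in it. The group $\Lambda_0/T$ is finitely generated and is an extension of a finite group by a subgroup of $\Delta_i/T_i$. Hence it is virtually nilpotent, and its Hirsch length is at most $r$ by Step 3. The same then holds for $\Lambda/T$.
\end{proof}

The action of $L$ need not be discrete. The next lemma replaces it by a discrete one and gains $r$ dimensions.

\begin{lemma}\label{lem:slice}
Suppose that $L$ acts continuously and properly on a proper CAT(0)-space $Z$ of finite dimension. Then there is an $L$-invariant convex subset $W$ of $Z$ such that:
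\begin{itemize}
\item[(i)] every compact subgroup of $L$ fixes a point of $W$;
\item[(ii)] $L$ acts discretely on the metric space $Y=L^\circ\backslash W$, and each stabilizer $L_y$ is open with $L_y/L^\circ$ compact;
\item[(iii)] $\dim Y\le\dim Z-r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the set of compact subgroups $U\supseteq J$ of $L$ that are normalized by $L^\circ$ and for which $UL^\circ$ is open. It is non-empty and closed under conjugation. Since $UL^\circ/U\cong P$ has no non-trivial compact subgroups, $U$ is the largest compact subgroup of $UL^\circ$. This has three consequences. First, $\mathcal U$ is countable, because $L/L^\circ$ has only countably many compact open subgroups. Second, $\mathcal U$ is closed under intersections, because $(U\cap U')L^\circ=UL^\circ\cap U'L^\circ$. Third, $C\cap U=C\cap UL^\circ$ has finite index in $C$ for every compact subgroup $C$ of $L$.

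Put $W=\bigcup_{U\in\mathcal U}Z^U$. This is an invariant directed union of convex sets.

(i) Let $C$ be compact and $U\in\mathcal U$. The intersection $U'$ of the finitely many $C$-conjugates of $U$ lies in $\mathcal U$. The compact group $CU'$ has a fixed point in $Z$, and this point lies in $W$.

(ii) The $L^\circ$-orbits are closed, so $Y$ is a metric space. Let $y=L^\circ w$ with $w\in Z^U$. Then $L_y=L^\circ L_w$, where $L_w$ is compact and contains $U$. So $L_y$ is open and $L_y/L^\circ$ is compact. The set $\{g\mid d(gy,y)\le1\}$ is the product of $L^\circ$ with a compact set, so it consists of finitely many cosets of $L_y$. Hence the orbit of $y$ is discrete.

(iii) The Lie group $P$ acts freely and properly on $Z^U$. By the slice theorem \cite{Pal}, the map $Z^U\to L^\circ\backslash Z^U$ is a locally trivial bundle with fibre $\R^r$. Morita's formula gives $\dim(L^\circ\backslash Z^U)\le\dim Z-r$. The space $Y$ is the countable union of these closed subsets.
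\end{proof}

\section{Proof of Theorem C}

In this section, $G$ is a countable group acting discretely on a CAT(0)-space $X$ of bounded geometry and of dimension $n$. We denote the translation length of an element $h$ by $|h|$.

A finitely supported probability measure $\mu$ on $X$ has a barycenter $\bary(\mu)$. It depends equivariantly on $\mu$ and lies in the closed convex hull of the support. Moreover, $d(\bary(\mu),\bary(\mu'))\le\int d(x,x')\,d\lambda(x,x')$ for every coupling $\lambda$ of $\mu$ and $\mu'$ (see \cite[Section 6]{Stu}).

\begin{lemma}\label{lem:basepoints}
Let $N$ be a finitely generated subgroup of $G$ that contains and commensurates an infinite cyclic group $H=\langle h\rangle$. After replacing $h$ by a power, there are points $x_i\in X$ such that
\[
\sup_id(gx_i,x_i)<\infty\ \text{ for all }g\in N\qquad\text{and}\qquad d(hx_i,x_i)\to|h|.
\]
Moreover, if $|h|>0$, then $H$ is normal in $N$.
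\end{lemma}

\begin{proof}
Fix $x\in X$. Each $g\in N$ satisfies a relation $gh^lg^{-1}=h^m$ with $l>0$ and $m\ne0$.

Suppose first that always $m=\pm l$. Since $N$ is finitely generated, we may replace $h$ by a power so that $H$ is normal. Let $x_i$ be the barycenter of the uniform distribution of $h^jx$ over $|j|\le i$. As $gh^jx=h^{\pm j}gx$, we have $d(gx_i,x_i)\le d(gx,x)$. Also,
\[
|h|\le d(hx_i,x_i)\le\frac{d(h^{2i+1}x,x)}{2i+1},
\]
and the right hand side has upper limit at most $|h|$.

Otherwise, there is a relation $g_0h^ag_0^{-1}=h^{a'}$ with $0<|a|<|a'|$. Writing $j=a'q+t$ with $0\le t<|a'|$, we get $d(h^jx,x)\le d(h^{aq}x,x)+O(1)$. By iteration,
\begin{equation}\label{eq:log}
d(h^jx,x)=O(\log(2+|j|)).
\end{equation}
Define $\gamma:\R\to X$ by $\gamma(u)=h^{\lfloor u\rfloor}x$. Let $\nu_i$ be the probability measure on $\R$ with density $1/(2i|u|)$ on $e^i\le|u|\le e^{2i}$, and put $x_i=\bary(\gamma_*\nu_i)$.

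Let $g\in N$ satisfy $gh^lg^{-1}=h^m$. Dividing $\lfloor u\rfloor$ by $l$ with remainder shows that $d(g\gamma(u),\gamma(mu/l))$ is bounded independently of $u$. So $gx_i$ stays within bounded distance of $\bary(\gamma_*\nu_i')$, where $\nu_i'$ is the image of $\nu_i$ under $u\mapsto mu/l$. The measures $\nu_i$ and $\nu_i'$ differ by $O(1/i)$ in total variation. By \eqref{eq:log}, $\gamma$ maps their supports into a set of diameter $O(i)$. Hence $d(gx_i,x_i)=O(1)$.

Finally, $h\gamma(u)=\gamma(u+1)$, and $\nu_i$ differs from its translate by $1$ by $O(e^{-i})$ in total variation. So $d(hx_i,x_i)=O(ie^{-i})$ tends to $0$, and $|h|=0$.
\end{proof}

\begin{lemma}\label{lem:dimlimit}
Every ultralimit $X_\omega=\lim_\omega(X,x_i)$ is a proper CAT(0)-space of dimension at most $n$.
\end{lemma}

\begin{proof}
Only the dimension needs an argument, and it suffices to treat a compact subset $C$. Let $\delta>0$. Cover $C$ by finitely many balls $B(p_s,\delta)$, where $p_s=\lim p_{s,i}$, and take a subordinate partition of unity $\{\varphi_s\}$. Choose $i$ such that $|d(p_{s,i},p_{t,i})-d(p_s,p_t)|<\delta$ for all $s$ and $t$. Let $f(z)$ be the barycenter of the points $p_{s,i}$ with weights $\varphi_s(z)$. Then $f:C\to X$ is continuous, and $d(f(z),p_{s,i})\le3\delta$ whenever $\varphi_s(z)>0$. So the fibres of $f$ have diameter at most $9\delta$. A compact metric space that has maps with arbitrarily small fibres into a space of dimension $n$ has dimension at most $n$.
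\end{proof}

\begin{lemma}\label{lem:dihedral}
Let $\Sigma\subseteq G$ have a normal infinite cyclic subgroup $H$ that is not elliptic. Suppose that some orbit $\Sigma x$ is a finite union of $H$-orbits. Then $\cd_{\F[H]}(\Sigma)\le\mv(G,X)$.
\end{lemma}

\begin{proof}
The subgroup $H\Sigma_x$ has finite index in $\Sigma$. The action of an element of $\Sigma_x$ on $\Sigma x$ is determined by its conjugation action on $H$ and by its values on finitely many points. As $\Sigma_x$ has finite orbits, it acts on $\Sigma x$ through a finite group. So $\Sigma$ acts on $\Sigma x$ through an infinite virtually cyclic group.

Let $K\lhd\Sigma$ be the preimage of the maximal finite normal subgroup of that group. Then $K$ is elliptic, $K\cap H=1$, and $\Sigma/K$ is infinite cyclic or infinite dihedral. Hence $\ucd(\Sigma/H)\le\ext(K)$, and Lemma \ref{lem:LW}(iii) applies.
\end{proof}

\begin{proposition}\label{prop:parabolic}
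Let $H=\langle h\rangle$ be an infinite cyclic subgroup of $G$ that is not elliptic. Then $\cd_{\F[H]}(\mathrm N_G[H])\le n+\mv(G,X)$.
\end{proposition}

\begin{proof}
Write $v=\mv(G,X)$. By Lemma \ref{lem:bredon}(ii) and (iii), it suffices to prove that
\begin{equation}\label{eq:goal}
\hd_{\F[H]}(N)\le n-1+v
\end{equation}
for every finitely generated subgroup $N$ of $\mathrm N_G[H]$ containing $H$. Choose $h$ and $x_i$ as in Lemma \ref{lem:basepoints}; passing to a power of $h$ does not change $\F[H]$. The group $N$ acts on $X_\omega=\lim_\omega(X,x_i)$. There, $h$ moves every point by at least $|h|$, and it moves the base point by exactly $|h|$. So $h$ is semi-simple on $X_\omega$.

\smallskip
\emph{Step 1: the limit action.} We apply Section 5 in one of two ways.

If $|h|=0$, put $k=0$, $Q=N$, $M=X$ and $Z=X_\omega$. Then $H$ fixes a point of $Z$.

If $|h|>0$, put $k=1$, $Q=N/H$ and $M=H\backslash X$. This is a discrete action on a space of bounded geometry. Since $h^j$ moves every point by at least $|j||h|$, we have $M_\omega=H\backslash X_\omega$. Write $\mathrm{Min}(h)=Z\times\R\subseteq X_\omega$. A bounded sequence in $Q$ lifts to a bounded sequence in $N$, whose limit conjugates $h$ to $h^{\pm1}$. Hence $L$ preserves the closed subset $Z\times(\R/|h|\Z)$ of $M_\omega$ and permutes its circles.

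In both cases $L$ acts continuously and properly on the proper CAT(0)-space $Z$, and $\dim Z\le n-k$ by Lemma \ref{lem:dimlimit}. Every member of $\F[H]\cap N$ has bounded orbits on $Z$, and so has relatively compact image in $L$.

Take $W$ and $Y$ from Lemma \ref{lem:slice}. Every member of $\F[H]\cap N$ has a non-empty convex fixed point set in $W$. So there are $N$-maps
\[
E_{\F[H]\cap N}N\longrightarrow W\longrightarrow Y,\qquad\text{where }\dim Y\le n-k-r,
\]
and $N$ acts discretely on $Y$. By Proposition \ref{prop:nerve} and Lemma \ref{lem:bredon}(i),
\begin{equation}\label{eq:base}
\hd_{\F[H]}(N)\le n-k-r+\sup_{y\in Y}\hd_{\F[H]}(N_y).
\end{equation}

\smallskip
\emph{Step 2: the stabilizers.} Let $y\in Y$. Since $L_y$ is open and $H$ has relatively compact image in $L$, the group $H\cap N_y$ has finite index in $H$. Let $\Lambda$ be a finitely generated subgroup of $N_y$ containing $H\cap N_y$. Apply Proposition \ref{prop:limit}(ii) to the image of $\Lambda$ in $Q$, with $O=L_y$, and let $T$ be the resulting normal subgroup.

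If $k=1$, put $H_0=H$ and let $\Sigma_0$ be the preimage of $T$ in $\Lambda$.

If $k=0$, then $T$ has finite orbits on $X$, so $H\cap\Lambda$ embeds in $\Lambda/T$. In a finitely generated virtually nilpotent group, conjugate powers of an element of infinite order have exponents that are equal up to sign. As $\Lambda$ is finitely generated and commensurates $H$, it therefore normalizes a finite index subgroup $H_0$ of $H\cap\Lambda$. Put $\Sigma_0=TH_0$.

In both cases $H_0\subseteq\Sigma_0$ are normal subgroups of $\Lambda$, and every $\Sigma_0$-orbit in $X$ is a finite union of $H_0$-orbits. The quotient $\Lambda/\Sigma_0$ is finitely generated and virtually nilpotent, of Hirsch length at most $r+k-1$. It thus has a classifying space $E$ for proper actions of dimension at most $r+k-1$ (see \cite[Example 5.26]{L05}).

The members of $\F[H]\cap\Lambda$ have finite image in $\Lambda/\Sigma_0$, so $E_{\F[H]\cap\Lambda}\Lambda$ maps to $E$. Each cell stabilizer $\Sigma\subseteq\Lambda$ of $E$ contains $\Sigma_0$ with finite index, so $\cd_{\F[H]}(\Sigma)\le v$ by Lemma \ref{lem:dihedral}. Lemma \ref{lem:bredon}(i) gives $\cd_{\F[H]}(\Lambda)\le r+k-1+v$. Taking the union over all $\Lambda$, we obtain
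\[
\hd_{\F[H]}(N_y)\le r+k-1+v.
\]
Together with \eqref{eq:base}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem A, $\ucd(G)\le n+\ms(G,X)$. Let $H$ be an infinite cyclic subgroup of $G$. If $H$ is elliptic, then $\cd_{\F[H]}(\mathrm N_G[H])\le n+\max\{\ms(G,X),\mms(G,X)\}$ by Proposition \ref{prop:elliptic}. If not, then it is at most $n+\mv(G,X)$ by Proposition \ref{prop:parabolic}. The theorem follows from Lemma \ref{lem:LW}(i).
\end{proof}

\section{Applications}

\subsection{Proper actions}

\begin{proof}[Proof of Corollary \ref{cor:proper}]
A proper action is discrete and has finite stabilizers, so $\ms$, $\mms$ and $\mv$ all vanish. The space is proper, so the orbits, and hence $G$, are countable. Now apply Theorem C.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
In (i), the universal cover of $M$ is a CAT(0)-space, and it has bounded geometry by the Bishop--Gromov inequality. In (ii), use the symmetric space $\mathrm{GL}(m,\R)/\mathrm O(m)$, which has dimension $m(m+1)/2$. This space and the space $X$ in (iii) are proper CAT(0)-spaces on which the ambient group acts properly and cocompactly. So Corollary \ref{cor:proper} applies in all three cases.
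\end{proof}

\subsection{Sharpness}

Recall that $\uucd(\Z^j)=j+1$ for $j\ge2$ (see \cite[Example 5.21]{LW}). Let $n\ge2$ and $s\ge0$, and let $G=\Z^{n+s}$ act on $X=\R^n$ by translations through its quotient $\Z^n$. Then $\ms(G,X)=\mv(G,X)=s$ and $\mms(G,X)\le s+1$. Theorems B and C give $\uucd(G)\le n+s+1$, which is an equality. Taking $s=0$ shows that Corollary \ref{cor:proper} and Corollary \ref{cor:examples}(i) are optimal.

Theorem B can be strictly better than \eqref{eq:old} even when both apply. Let $G=\Z^s*\Z^s$, with $s\ge2$, act on its Bass--Serre tree. Then \eqref{eq:old} gives $\uucd(G)\le s+2$. Every non-trivial elliptic subgroup fixes a single point, so Theorem B gives $\uucd(G)\le s+1$, which is the exact value.

\end{document}
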